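# Sharp volume ratios of projective tensor products of $\ell_p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the volume ratio of $\ell_{p_1}^n\otimes_\pi\dots\otimes_\pi\ell_{p_k}^n$, for all $k$ and all exponents, up to a factor $C^k$ with $C$ absolute. The case $k=3$ completes a theorem of Giladi, Prochno, Schütt, Tomczak-Jaegermann and Werner and proves a conjecture of Prochno. We also treat three unequal dimensions in the range of that conjecture. For arbitrary exponents and dimensions, we characterize when the volume ratio is bounded.

## 1. Introduction

All spaces are real. The volume ratio of an $N$-dimensional normed space $X$ is $\operatorname{vr}(X)=(\operatorname{vol}B_X/\operatorname{vol}\mathcal E)^{1/N}$, where $\mathcal E$ is the ellipsoid of maximal volume in $B_X$. We study
$$X=\ell_{p_1}^{n_1}\otimes_\pi\dots\otimes_\pi\ell_{p_k}^{n_k},\qquad 1\le p_j\le\infty .$$
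Write $p'$ for the conjugate exponent and $c_j=1/p_j'$. Implied constants may depend on $k$ and the exponents, but never on the dimensions.

### Previous results

Following Szarek and Tomczak-Jaegermann [ST], Schütt [S] settled the case $k=2$, $n_1=n_2$. Defant and Michels [DM] treated more general twofold products, and Defant and Prengel [DP] treated identical factors.

Giladi, Prochno, Schütt, Tomczak-Jaegermann and Werner [GPSTW] determined $\operatorname{vr}(\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n)$ outside the range $p\le q\le2\le r$. Their bounds leave polynomial gaps in that range, and in further ranges when $k\ge4$.

In the missing threefold range, the best result is due to Prochno [P]:
$$\frac{n^{\alpha}}{(\log en)^{4(1-1/q)}}\lesssim\operatorname{vr}(\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n)\lesssim n^\alpha,\qquad \alpha=\min\Big\{\frac1q-\frac12,\frac12-\frac1r\Big\}.$$
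He removed the logarithm when $1/p+1/q+1/r\ge2$ and conjectured that it can always be removed.

### New results

**Theorem 1.** Let $n_1=\dots=n_k=n$. If no $p_j$ exceeds $2$, put $\alpha=0$. Otherwise put
$$s=\sum_{p_j>2}\frac1{p_j},\qquad q=\max\big(\{1\}\cup\{p_j:p_j\le2\}\big),\qquad \alpha=\min\Big\{\frac1q-\frac12,\Big(\frac12-s\Big)_+\Big\}.$$
Then $C^{-k}n^\alpha\le\operatorname{vr}(X)\le C^kn^\alpha$, with $C$ absolute.

For $k=3$ this proves Prochno's conjecture, uniformly in the exponents. For $k\ge4$ it closes the polynomial gaps. For example, for the exponents $(\frac32,\frac32,8,8)$, the bounds in [GPSTW] are $1$ and $n^{1/4}$, and the true order is $n^{1/6}$.

The next theorem allows three unrelated dimensions in the range of the conjecture.

**Theorem 2.** Let $1\le p_2\le p_1\le2<r<\infty$ and $s=1/r$. For $j=1,2$ put
$$F_j=\begin{cases}\max\{n_j^{c_j}m^{-s},\ n_j^{c_j-s}\},&c_j>s,\\ \max\{n_j^{c_j}m^{-s},\ 1,\ (n_j/m)^{c_j(1/2-s)/(1-s-c_j)}\},&c_j\le s.\end{cases}$$
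Define $L$ as follows.

(i) If $c_1\le s$, then $L=\max\{F_1,F_2\}$.

(ii) If $c_2\le s<c_1$, then $L=\max\{F_1,F_2,Z\}$, where
$$Z^{c_1+s\omega}=n_1^{c_1(c_1-s)}(n_2/m)^{s\omega c_2},\qquad\omega=\frac{1/2-c_1}{1/2-c_2}.$$

(iii) If $s<c_2$, then $L=\min_{0<d\le1}\max\{S(d),J(d)\}$, where
$$S(d)=\max_{j=1,2}\frac{d^{c_j-1/2}n_j^{c_j}}{\min(m,n_jd)^s},\qquad J(d)^{c_1}=d^{\Delta}n_1^{c_1(c_1-c_2)}n_2^{c_2(c_2-s)},$$
and $\Delta=(\frac12-c_1)(s-c_1+c_2)-(\frac12-c_2)(c_2-s)$.

Then
$$\operatorname{vr}(\ell_{p_1}^{n_1}\otimes_\pi\ell_{p_2}^{n_2}\otimes_\pi\ell_r^m)\asymp\frac{\max\{m^{1/2},n_1^{c_1},n_2^{c_2}\}}{m^sL},$$
with one exception: if $s<c_2<c_1$ and $\Delta=0$, the upper bound is proved only with an extra factor $\sqrt{\log(2n_1n_2)}$.

For general $X$, let $Q=\{j:p_j\ge2\}$, $m=\max_{j\in Q}n_j$ and $M=\max_{j\notin Q}n_j^{2c_j}$, where an empty maximum is $1$. Put
$$f(u)=\Big(\frac12-\sum_{j\in Q,\ n_j>u}\frac1{p_j}\Big)_+,\qquad u_0=\max\big\{M,\min\{u\ge1:f(u)>0\}\big\},\qquad R=\max\Big\{1,\frac m{u_0}\Big\}.$$

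**Theorem 3.** If all $p_j\ge2$, then $\operatorname{vr}(X)\asymp\exp\int_1^mf(u)\frac{du}u$. In general,
$$R^{\eta_0}\lesssim\operatorname{vr}(X)\lesssim R^{1/2},$$
where $\eta_0$ is the least positive number of the form $\frac12-\sum_{j\in V}1/p_j$ with $V\subseteq Q$.

So, for fixed exponents, the volume ratio is bounded exactly when $R$ is bounded. Theorem 3 also gives the sharp order at the endpoints $r=2,\infty$ omitted from Theorem 2. For other products of unequal dimensions we claim no more than Theorem 3.

### Method

Prochno signs the cyclic convolution tensor at random and interpolates. We keep his interpolation step, but the support has to change. By Gallai's theorem, for large $n$ every signing of $\mathbb Z_n^2$ is constant on a homothetic copy of $\{1,\dots,t\}^2$. The signed convolution then has norm at least $t^{1-1/q}/2$ as a map $\ell_q\times\ell_q\to\ell_q$.

We use pruned random supports and a light–heavy decomposition in the tradition of Kahn and Szemerédi [FKS]. For recent Euclidean estimates on sparse tensors, see [LP, ZZ]. In particular, an unpruned centered Bernoulli tensor of density $1/n$ has unbounded norm [ZZ]. We find the coefficients in a set of exponentially small Gaussian measure, an idea going back to Gluskin [G].

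## 2. Reduction to an extremal problem

Let $N=\prod n_j$. For an array $A=(A_I)$, let $\|A\|$ be its norm as a multilinear form on $\prod\ell_{p_j}^{n_j}$, and let $|A|_2$ be its Euclidean norm. Put
$$H=\sup_{A\ne0}\frac{|A|_2}{\|A\|}=\|\mathrm{id}:\ell_2^N\to X\|,\qquad W=\max_j\ n_j^{c_j}\prod_{l\ne j}n_l^{(1/2-1/p_l)_+}.$$
In the notation of Theorem 3,
$$W/\sqrt N=\max(m,M)^{1/2}\prod_l n_l^{-\min(1/p_l,1/2)}.\tag{1}$$

Let $g$ be a standard Gaussian array with law $\gamma$. The *cost* of a symmetric convex set $\mathcal K$ is $-\log\gamma(\mathcal K)$. We use three facts.

* **(G1)** The cost of an intersection is at most the sum of the costs. This is the Gaussian correlation inequality [R].
* **(G2)** For any seminorm, the cost of $\{g:\|g1_\Omega\|\le t\}$ does not increase when $\Omega$ shrinks. This follows from Anderson's inequality [A].
* **(G3)** The set $\{g:|g_I|\le1\text{ for }I\in\Omega\}$ has cost at most $|\Omega|$.

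We also use the iterated Khintchine inequality: a $u$-linear form $A$ evaluated at independent random sign vectors has mean absolute value at least $2^{-u/2}|A|_2$. The multilinear Riesz–Thorin theorem applies to real $k$-linear forms at the price of a factor $2^k$.

The next two lemmas adapt [S, GPSTW].

**Lemma 4.** We have $\operatorname{vr}(X)\asymp HW/\sqrt N$. For equal dimensions, the constants can be taken to be $C^{\pm k}$.

*Proof.* By invariance under signed permutations of each factor, $\mathcal E=H^{-1}B_2^N$. So we must show $\operatorname{vol}(B_X)^{1/N}\asymp W/N$.

Choose $j$ attaining $W$. For $l\ne j$, let $x^l$ be a normalized random sign vector if $p_l\ge2$, and a uniformly random basis vector otherwise. Then choose the best normalized sign vector $x^j$. Khintchine and Cauchy–Schwarz give $\|A\|\ge2^{-k/2}(W/N)\sum|A_I|$. Hence $B_X\supseteq2^{-k/2}(W/N)[-1,1]^N$.

For the converse, use the Blaschke–Santaló inequality $\operatorname{vol}B_X\operatorname{vol}B_{X^*}\le(\operatorname{vol}B_2^N)^2$. Volume dominates Gaussian measure, so it suffices to show that $\{\|g\|\le CW\}$ has cost $O(N)$. The iterated Chevet inequality [GPSTW] states that
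$$\mathbb E\|g\|\le\sum_j\mathbb E\|g^{(j)}\|_{p_j'}\prod_{l\ne j}n_l^{(1/2-1/p_l)_+},$$
where $g^{(j)}$ is standard Gaussian in $\mathbb R^{n_j}$. This is $O(W)$ if all $p_j>1$. A factor with $p_j=1$ replaces $B_{X^*}$ by a Cartesian power and leaves $W$ unchanged.

For equal dimensions, consider the arrays with entries in $[-1,1]$ and norm at most $2k\sqrt n$ on $(\ell_2^n)^k$. This set has cost at most $N+1$, by Chevet, (G1) and (G3). On it, $\|g\|\le C^kW$. This follows from Hölder if $\max p_j\ge2$, and from interpolation with $(\ell_1^n)^k$ otherwise. ∎

**Lemma 5.**

(a) If $H'$ corresponds to deleting the $j$-th factor, then $H\le n_j^{\min(1/p_j,1/2)}H'$. For a single factor, $H=n^{(1/p-1/2)_+}$.

(b) If $0\le b_j\le1/p_j$ and $\sum b_j\le\frac12$, then $H\le k2^{k/2}\prod n_j^{1/p_j-b_j}$.

*Proof.* (a) If $A_i$ are the slices in coordinate $j$, then $|A|_2^2=\sum_i|A_i|_2^2=\mathbb E|\sum_i\pm A_i|_2^2$. The two expressions give the two bounds.

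(b) This is the Hardy–Littlewood inequality of Praciano-Pereira [PP]; we prove it to record the constant. By Hölder we may assume $b_j=1/p_j$. Let $|A|_2=1$, and let $\mu_l$ be the marginals of the probability measure $(A_I^2)$. For some $j$, the set $\Omega=\{I:\mu_j(i_j)=\min_l\mu_l(i_l)\}$ has measure at least $1/k$. Test on $x_i^l=\pm\mu_l(i)^{b_l}$, with random signs for $l\neq j$ and optimal signs for $j$:
$$2^{k/2}\|A\|\ge\sum_i\mu_j(i)^{1/2}\Big(\sum_{I\in\Omega,\ i_j=i}A_I^2\Big)^{1/2}\ge\frac1k.\qquad∎$$

**Proof of Theorem 3.** If some $p_j<2$, use Lemma 5(a) to delete all factors except one attaining $M$. By (1),
$$\operatorname{vr}(X)\lesssim\max(1,m/M)^{1/2}.\tag{2}$$
Since $\operatorname{vr}\ge1$, we may assume $M<m$.

Next delete the factors outside $Q$. Apply Lemma 5(b), choosing each $b_j$ as large as possible in order of decreasing $n_j$. This gives
$$\operatorname{vr}(X)\lesssim m^{1/2}\prod_{j\in Q}n_j^{-b_j}=\exp\int_1^mf(u)\frac{du}u.$$
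Together with (2), this proves both upper bounds.

For the lower bounds, replace $n_j$ by $\min(n_j,\lceil u_0\rceil)$ for $j\in Q$, and use primes for the new space. It has volume ratio at least $1$, so $H\ge H'\gtrsim\sqrt{N'}/W'$. By (1), $\operatorname{vr}(X)\gtrsim\exp\int_{\lceil u_0\rceil}^mf(u)\frac{du}u$. Both lower bounds follow. ∎

## 3. Sparse tensors without logarithmic loss

### The model

A *node of level $a$* is a tuple $v=(i_a,\dots,i_k)$ with $i_j\in[n_j]$. Its *ancestors* are the tuples $(i_b,\dots,i_k)$ with $b\ge a$, including $v$ itself. Its *vertices* are the pairs $(j,i_j)$ with $j\ge a$. Nodes of level $1$ are *leaves*.

Mark the nodes independently, with probability $\rho_a\in(0,1]$ at level $a$. A node is *alive* if all its ancestors are marked. Let $E$ be the set of alive leaves, and put
$$\pi_j=\rho_1\cdots\rho_j,\qquad D_j=n_j\pi_j,\qquad\mu=\mathbb E|E|=N\pi_k.$$
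We consider two cases. Theorem 1 needs only the first.

**Case A.** All $p_j\in(1,2]$ and all $D_j\ge1$. Put $T=\max_jD_j^{c_j}$.

**Case B.** Here $p_k=r\in(2,\infty)$ and $s=1/r$. For some $0\le h<k$,
$$2\ge p_1\ge\dots\ge p_h>r',\qquad 1<p_j\le r'\quad(h<j<k),\qquad\rho_j=1\quad(h+1<j<k).$$
Put $d=m_0=D_k$ and $m_j=d/\pi_j=n_k\rho_{j+1}\cdots\rho_k$. Assume $D_j\ge1$ and $m_j\ge1$ for $1\le j<k$, and $d\ge1$ if $h=0$. Put
$$T=\max\Big\{d^{1-s}\prod_{j=1}^h\Big(\frac{m_j}{m_{j-1}}\Big)^{c_j-s},\ \ \max_{j<k}D_j^{c_j},\ \ \max_{j<k}\ \max(d^{1/2},d^{c_j})\,n_j^{c_j}m_j^{-s}\Big\}.$$

**Proposition 6.** In either case, for every $\delta>0$ there is a random set $E'\subseteq E$, possibly using auxiliary randomness, such that
$$\mathbb E|E\setminus E'|\le\delta\mu,\qquad\mathbb E\operatorname{cost}\{g:\|g1_{E'}\|\le CT\}\le C\mu .$$
The constant $C$ depends only on $\delta$ and the exponents.

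We first record two inexpensive ways of deleting leaves.

*Rare events.* Given that a leaf $I$ is alive, a leaf whose last coordinate differing from $I$ is the $j$-th is alive with probability $\pi_j$. The hypotheses give $1\le\mu$ and $n_1\cdots n_j\pi_j\le\mu$. Hence $\mathbb E|E|^2\le(k+1)\mu^2$. Deleting all leaves on an event of probability $\tau$ therefore loses at most $\sqrt{(k+1)\tau}\,\mu$ leaves on average.

*Crowded lines.* A *line* of level $a$ in direction $j\ge a$ consists of the $n_j$ nodes of level $a$ with prescribed coordinates other than the $j$-th. Call it *crowded* if it has more than $K_1\max(1,n_j\rho_a\cdots\rho_j)$ alive nodes. Given that a particular leaf below the line is alive, the expected number of alive nodes on the line is at most $1+n_j\rho_a\cdots\rho_j$. By Markov's inequality, deleting all leaves below crowded lines loses at most $2k^2\mu/K_1$ leaves on average.

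### Proof of Proposition 6

We use induction on $k$. For $k=1$, delete everything if $|E|$ exceeds a large multiple of $D_1$, and use (G3). Now let $k\ge2$.

**Step 0: normalization.** We may assume that $\rho_k=1$ and that each $n_j+1$ is a power of two.

To see this, take such a model with $\tilde n_j\in[n_j,2n_j]$ for $j<k$, with $\tilde n_k\in[K_0n_k\rho_k,3K_0n_k\rho_k]$, and with the same $\rho_1,\dots,\rho_{k-1}$. It satisfies the hypotheses, and $T$ and $\mu$ change by factors bounded in terms of $K_0$ and $k$. Except with probability $1/K_0$, the original model has at most $\tilde n_k$ marked nodes of level $k$. Conditionally on these nodes, it is then a restriction of the new model to a sub-box. Restriction does not increase the norm. Choose $K_0$ large, delete everything on the exceptional event, and use the new model with a smaller $\delta$.

In Case A, all coordinates are said to have *type I*. In Case B, the coordinates $h<j<k$ have *type I*, the coordinates $j\le h$ have *type II*, and $k$ has *type III*.

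**Step 1: slices.** Fix $K_1$ large and delete the leaves below crowded lines. Call $(j,a)$ *admissible* if $a<k$ and either $j$ has type I and $a\le j$, or $j$ has type III and $a=h+1$. For admissible pairs,
$$p_l\le p_j'\qquad(l\ge a,\ l\ne j).\tag{3}$$

A $(j,a)$-*slice* is obtained by fixing the coordinates in $\{a,\dots,k\}\setminus\{j\}$. Conditionally on the marks above level $j$, it is either empty or a model of order $a<k$. That model has coordinates $1,\dots,a-1,j$ and probabilities $\rho_1,\dots,\rho_{a-1},\rho_a\cdots\rho_j$. It belongs to Case A if $j$ has type I, and to Case B if $j$ has type III. Its value of $T$ is at most ours.

Apply the induction hypothesis to every slice, with a sufficiently small $\delta$. Let $E'$ consist of the leaves surviving all deletions, and put $G=g1_{E'}$. For each admissible pair, the slices partition the leaves. So by (G1)–(G3), the set
$$\mathcal K_1=\{g:\ \max_I|G_I|\le1,\text{ and every admissible slice of }G\text{ has norm}\le CT\}$$
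has expected cost $O(\mu)$.

**Step 2: test vectors.** A *step vector* in $\ell_p^n$ is a vector of norm at most $1$, together with a partition of $[n]$ into blocks of sizes $1,2,4,\dots$, such that on the block of size $2^b$ its modulus is a constant from $\{2^{-u}:0\le u\le2b+2\}$.

The convex hull of the step vectors contains $\frac1{12}B_p^n$. Indeed, sort a vector of norm at most $1/12$ by modulus and replace each modulus by the maximum on its block. This multiplies the norm by at most $3$. Rounding up to powers of two multiplies it by at most $2$. Raising the $b$-th value to at least $2^{-2b-2}$ adds at most $1/2$. The original vector is a convex combination of sign changes of the result.

Label the blocks of a $k$-tuple of step vectors by $\beta=(j,b)$, and write
$$t=2^b,\qquad\xi=en_j/t,\qquad w_\beta=t\log\xi .$$
There are at most $e^{3w_\beta}$ choices for the data of a block, namely its set, signs and modulus. For fixed $j$, consecutive values of $w_\beta$ have ratio at least $2/(1+\log2)>1$.

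Order all labels by increasing $\kappa_jw_\beta$, breaking ties in a fixed way. Here $\kappa_j=1$, except that for type III it is a constant $\kappa\in(0,1]$ chosen below. The *history* of $\beta$ consists of the data of all blocks up to and including $\beta$. The *past* of $\beta=(j,b)$ consists of the earlier blocks in coordinates $l\ne j$; it defines truncated vectors $z^l$. Summing geometric series gives $C_0=C_0(k)$ such that:

* every label has at most $e^{C_0w_\beta/\kappa}$ histories, and at most that many pasts;
* a label of type III has at most $e^{C_0\kappa w_\beta}$ pasts.

We now fix some constants.

* Choose $\varepsilon>0$ with $12^k\sum_j\varepsilon^{1/p_j}\le\frac12$.
* In Case B with $h\ge1$, choose $1/p_h<\vartheta<1/r'$ and put $\zeta_0=\vartheta p_h-1$. Otherwise put $\vartheta=0$ and $\zeta_0=1$.
* Put $\kappa=\min\{1,\zeta_0\varepsilon/(2C_0)\}$.
* Choose $\eta>0$ with $k\eta<c_j$ for type I, $\eta<c_j-s$ for type II, and $\vartheta+\eta<1/r'$ for type III.

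Two large constants $K$ and $\lambda_0$ will be chosen in Step 3.

**Step 3: heavy nodes and bad indices.** Fix $\beta=(j,b)$, a past $z$, and an index $i\in[n_j]$. In this step, all nodes contain the vertex $(j,i)$. Put $\lambda=\lambda_0\xi^\eta$, and for $v$ of level $a$ put
$$z_v=\prod_{l\ge a,\ l\ne j}|z^l_{i_l}|.$$
We use Chernoff's bound: a sum $Y$ of independent $[0,1]$-valued variables satisfies $\mathbb P(Y>K)\le(e\,\mathbb EY/K)^K$.

*Type I.* Put $\Gamma=1$ in Case A and $\Gamma=n_k^{1/2-s}$ in Case B, so that $\prod_{l>j}\|z^l\|_2\le\Gamma$. A node of level $a\le j$ is *heavy* if
$$z_v^2>\theta_a:=\lambda^{j-a+1}\Gamma^2\rho_a\cdots\rho_j.$$
Let $Y_a=\sum\min(1,z_v^2/\theta_a)$, summed over the alive nodes of level $a$ with no heavy ancestor at levels $a+1,\dots,j$. Call $i$ *bad* if some $Y_a>K$.

Given the marks above level $a$, the sum $Y_a$ has independent terms. Its conditional mean is at most $1/\lambda$ for $a=j$. For $a<j$ it is at most $Y_{a+1}/\lambda$, since $\|z^a\|_2\le1$. Thus, given the marks above level $j$, the indices are bad independently, each with probability at most $k(e/\lambda)^K$.

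*Type II.* For a leaf $I$ put $\hat z_I=\prod_{l\ne j,k}|z^l_{i_l}|$. Call $I$ *heavy* if $\hat z_I^2>\lambda d$. No other nodes are heavy. Let $Y=\sum\min(1,\hat z_I^2/(\lambda d))$, summed over the alive leaves whose level-$2$ ancestor is on no crowded line. Call $i$ *bad* if $Y>K$.

Condition on the marks above level $1$. For each choice of the coordinates other than $j,k$, at most $K_1m_1$ values of $i_k$ can contribute. So the conditional mean of $Y$ is at most $K_1m_1\rho_1/(\lambda d)=K_1/\lambda$. The indices are bad independently, each with probability at most $(eK_1/\lambda)^K$.

*Type III.* A node of level $h+1$ is *heavy* if $z_v^{r'}>\lambda\rho_{h+1}$. No other nodes are heavy. Let $Y=\sum\min(1,z_v^{r'}/(\lambda\rho_{h+1}))$, summed over the alive nodes of that level. All nodes above this level are marked, so the terms are independent. By (3), $\mathbb EY\le1/\lambda$.

For $a\le h+1$, let $\mathcal V_a$ consist of the alive nodes of level $a$ whose ancestor of level $h+1$ is not heavy. Call $i$ *bad* if $Y>K$ or if the following inequality fails:
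$$\Big(\sum_{v\in\mathcal V_1}z_v^2\Big)^{1/2}\le\lambda_0\xi^\vartheta(K\lambda\rho_{h+1})^{1/r'}\prod_{a=1}^h\rho_a^{1/p_a}.\tag{4}$$

Let $\sigma_a$ be the norm of $(z_v)_{v\in\mathcal V_a}$, taken in $\ell_{p_a}$ for $a\le h$ and in $\ell_{r'}$ for $a=h+1$. The left side of (4) is at most $\sigma_1$. If $Y\le K$, then $\sigma_{h+1}\le(K\lambda\rho_{h+1})^{1/r'}$, which gives (4) when $h=0$. For $a\le h$, Jensen's inequality and the ordering of the exponents give
$$\mathbb E\big[\sigma_a^{p_h}\mid\text{marks above level }a\big]\le(\rho_a^{1/p_a}\sigma_{a+1})^{p_h}.$$
By Markov's inequality, $i$ is bad with probability at most $(e/\lambda)^K+(\lambda_0\xi^\vartheta)^{-p_h}$, where the second term is absent if $h=0$. These events are independent over $i$.

*A union bound.* Put $\zeta=\zeta_0$ for type III and $\zeta=2C_0/(\kappa\varepsilon)$ otherwise. In all cases there are at most $e^{\zeta\varepsilon w_\beta/2}$ pasts. Choose $K\ge1$ with $K\eta\ge1+\zeta$ for every type. Given $\tau\in(0,1)$, choose $\lambda_0\ge1$ so large that each of the above probabilities is at most $\tau\varepsilon\xi^{-1-\zeta}$.

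The probability of having at least $u=\lceil\varepsilon t\rceil$ bad indices is then at most
$$\binom{n_j}{u}(\tau\varepsilon\xi^{-1-\zeta})^u\le(\tau\xi^{-\zeta})^u\le\tau e^{-\zeta\varepsilon w_\beta}.$$
Sum over pasts and labels, using $w_\beta\ge2^b$. With probability $1-O(\tau)$,
$$\text{for every label and every past, fewer than }\varepsilon t\text{ indices are bad.}\tag{5}$$
Take $\tau$ small and replace $E'$ by $\varnothing$ when (5) fails. The total expected loss is now at most $\delta\mu$. For the rest of the proof, fix the marks and $E'$, and assume (5).

**Step 4: decomposition.** Let $x=(x^1,\dots,x^k)$ be a tuple of step vectors. A vertex is *bad* if its index is bad for its block and the past of that block. Let $\tilde x$ be $x$ with the bad coordinates set to zero. By (5), $\|x^j-\tilde x^j\|_{p_j}\le\varepsilon^{1/p_j}$. Step 2 and the choice of $\varepsilon$ give $\|G\|\le12^k\max_x|G(\tilde x)|+\frac12\|G\|$, so
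$$\|G\|\le2\cdot12^k\max_x|G(\tilde x)|.\tag{6}$$

The *owner* of a node is its vertex whose block comes last. A node is now called *heavy* if it is heavy under the rule for its owner's block and past. If $(j,i)$ owns $v$, then $z$ agrees with $x$ at the other vertices of $v$, and $(j,i)$ also owns all ancestors of $v$ of level at most $j$. Since $\rho_k=1$, no node of level $k$ is heavy.

Only leaves of $E'$ without bad vertices contribute to $G(\tilde x)$. Call such a leaf *light* if it has no heavy ancestor. We estimate the other contributing leaves in Step 5 and the light leaves in Step 6.

**Step 5: the heavy part is $O(T)$ on $\mathcal K_1$.** Group these leaves by their highest heavy ancestor $v$. Fix its level $a$ and the coordinate $j$ of its owner. Each such $v$ contributes $1$ to the relevant sum $Y_a$ or $Y$. Hence each vertex owns at most $K$ of them. By Hölder, their total contribution is at most
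$$K\Big(\sum_v\ \prod_{l\ge a,\ l\ne j}|x^l_{i_l}|^{p_j'}\ \big|G(\tilde x^1,\dots,\tilde x^{a-1},e_{i_a},\dots,e_{i_k})\big|^{p_j'}\Big)^{1/p_j'},$$
where the sum may be extended over all nodes of level $a$.

For types I and III, the pair $(j,a)$ is admissible. Sum first over $i_j$, using the slice bound, and then use (3). The result is $O(T)$.

For type II we have $a=1$ and $|G_I|\le1$. Fix the coordinates other than $j,k$. Since crowded lines were removed, at most $K_1m_j$ values of $i_k$ occur, each in at most $K_1D_j$ leaves. Also $2\le p_j'<r$. Hölder in coordinate $k$ therefore bounds the contribution by a constant times
$$D_j^{c_j}m_j^{c_j-s}=d^{c_j}n_j^{c_j}m_j^{-s}\le T.$$

**Step 6: the light part.** Let $\phi_{\beta,x}(g)$ be the contribution of the light leaves owned by vertices in block $\beta$. This linear functional depends only on the history of $\beta$. By the Gaussian tail bound and the count of histories, for large $C$ the symmetric convex set
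$$\mathcal K_2=\{g:|\phi_{\beta,x}(g)|\le C\sqrt{w_\beta}\,|\phi_{\beta,x}|_2\text{ for all }\beta,x\}$$
has measure at least $1/2$. Let $g\in\mathcal K_2$. We use that $|x^j|\le t^{-1/p_j}$ on block $\beta$, and that $\sum_bt^u\xi^{u'}\sqrt{\log\xi}\lesssim n_j^u$ whenever $0\le u'<u$.

*Type I.* Since $Y_1\le K$ at every vertex that is not bad, $|\phi_{\beta,x}|_2^2\le t^{1-2/p_j}K\theta_1$. Hence
$$\sum_b|\phi_{\beta,x}(g)|\lesssim\Gamma\pi_j^{1/2}\sum_bt^{c_j}\xi^{k\eta}\sqrt{\log\xi}\lesssim\Gamma\pi_j^{1/2}n_j^{c_j}.$$
In Case A this is at most $D_j^{c_j}$. In Case B we have $m_j=n_k$, and it equals $d^{1/2}n_j^{c_j}m_j^{-s}$.

*Type II.* Let $y_l$ be the sum of $\hat z_I^2$ over the leaves in question with $i_k=l$. Then $\max_l y_l\le K_1D_j$ and $\sum_ly_l\le K\lambda dt$. By Hölder,
$$|\phi_{\beta,x}|_2^2\le t^{-2/p_j}\sum_ly_l|x^k_l|^2\lesssim t^{-2/p_j}(\lambda dt)^{1-2s}D_j^{2s}.$$
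Hence
$$\sum_b|\phi_{\beta,x}(g)|\lesssim d^{1/2-s}D_j^s\sum_bt^{c_j-s}\xi^\eta\sqrt{\log\xi}\lesssim d^{1/2}n_j^{c_j}m_j^{-s}.$$

*Type III.* Use (4), together with $\vartheta+\eta<1/r'$, $n_k\rho_{h+1}=m_h$ and $\rho_a=m_{a-1}/m_a$:
$$\sum_b|\phi_{\beta,x}(g)|\lesssim(n_k\rho_{h+1})^{1/r'}\prod_{a=1}^h\rho_a^{1/p_a}=d^{1-s}\prod_{a=1}^h\Big(\frac{m_a}{m_{a-1}}\Big)^{c_a-s}.$$

All three bounds are $O(T)$. By (6), $\|G\|\lesssim T$ on $\mathcal K_1\cap\mathcal K_2$. By (G1), this set has expected cost $O(\mu)$. ∎

**Corollary 7.** In either case there is an array $G$ with
$$\|G\|\lesssim T,\qquad|G|_2^2\gtrsim\mu,\qquad\max_I|G_I|\le1,$$
and with $O(\max(1,D_j))$ nonzero entries on each line in direction $j$.

*Proof.* Apply Proposition 6 and delete the leaves below crowded lines, with total expected loss at most $\mu/2$. By (G2), the cost bound persists. For some outcome, $|E'|-\mathrm{cost}/(4C)\ge\mu/4$. Thus $|E'|\ge\mu/4$, and the cost is at most $4C|E'|$.

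Intersecting with the cube leaves a subset of $\mathbb R^{E'}$ of Gaussian measure at least $e^{-(4C+1)|E'|}$. The Euclidean ball of radius $c\sqrt{|E'|}$ has measure at most $(c\sqrt e)^{|E'|}$. For small $c$, our set therefore has a point outside this ball. ∎

## 4. Proof of Theorem 1

In this section the implied constants have the form $C^{\pm k}$. If all $p_j\le2$, delete every factor except one with the largest exponent. Lemmas 4 and 5(a) give $\operatorname{vr}(X)\lesssim1$.

Otherwise, let $u$ be the number of exponents that are at most $2$. By (1),
$$\operatorname{vr}(X)\asymp n^{1/2-s-u/2}H.\tag{7}$$

*Upper bound.* Deleting these $u$ factors and applying Lemma 5(b) gives $H\lesssim n^{u/2+(s-1/2)_+}$. If $u\ge1$, deleting everything except a factor $\ell_q^n$ gives $H\le n^{s+u/2+1/q-1}$. By (7), $\operatorname{vr}(X)\lesssim n^\alpha$.

*Lower bound.* If $s\ge1/2$, use $\operatorname{vr}\ge1$. If $u=0$, use $H\ge1$. So assume $s<1/2$ and $u\ge1$.

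Apply Corollary 7 in Case A to three copies of $\ell_2^n$, with $\rho_1=1/n$ and $\rho_2=\rho_3=1$. Then $T=1$ and $\mu=n^2$. The resulting bilinear map is bounded by an absolute constant as a map $\ell_2\times\ell_2\to\ell_2$. The same holds as a map $\ell_1\times\ell_1\to\ell_1$, because its entries are bounded and each line has $O(1)$ nonzero entries. Interpolating as in [P] and rescaling gives
$$\Psi:\ell_q^n\times\ell_q^n\to\ell_q^n,\qquad\|\Psi\|\le1,\qquad|\Psi|_2^2\ge cn^2,$$
with $c>0$ absolute.

Put $\Psi_1=\mathrm{id}$ and $\Psi_{j+1}(x,y)=\Psi(U_j\Psi_j(x),y)$, where $U_j$ is a signed permutation. The average of $|\Psi_{j+1}|_2^2$ over $U_j$ is $|\Psi_j|_2^2|\Psi|_2^2/n$. So we can obtain a $u$-linear contraction $\Psi_u:(\ell_q^n)^u\to\ell_q^n$ with $|\Psi_u|_2^2\ge c^{u-1}n^u$. Define
$$A\big(x,(y^j)_{p_j>2}\big)=\sum_{l=1}^n\Psi_u(x)_l\prod_{p_j>2}y_l^j .$$
Then $|A|_2=|\Psi_u|_2$, and Hölder gives $\|A\|\le n^{(1-1/q-s)_+}$. By (7),
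$$\operatorname{vr}(X)\gtrsim n^{1/2-s-(1-1/q-s)_+}=n^\alpha.\qquad∎$$

## 5. Proof of Theorem 2

By Lemma 4, the assertion is equivalent to $H\asymp\sqrt{n_1n_2}/L$.

We begin with some algebra for case (iii). Write $L(d)=\max\{S(d),J(d)\}$. The function $S$ is nonincreasing, and $S(1)=\max(F_1,F_2)$. If $c_1=c_2$, then $J(1)\le S(1)$, so $L=S(1)$.

Suppose that $c_1>c_2$ and $J(d)\ge S(d)$, and put $u_j=(d^{c_j-1/2}n_j^{c_j}/J(d))^r$. Then
$$J(d)=d^{1/2-c_1}u_1^{c_1-c_2}u_2^{c_2-s},\qquad u_j\le\min(m,n_jd),\qquad1\le u_1\le u_2.\tag{8}$$
The first two statements follow from the definitions. The second implies $J(d)\ge d^{-1/2}u_j^{c_j-s}$. Inserting this in the first, with $j=2$ and then $j=1$, gives the third.

### The lower bound for $H$

Let $h=\#\{j:c_j>s\}$. We shall choose $d=m_0\le m_1\le m_2\le m$, with $m_1\ge1$ and $m_j=m$ for $j>h$, such that
$$d^{c_j-1/2}(n_j/m)^{c_j}\le L\quad(j>h),\qquad\max(1,d^{c_j-1/2})\,n_j^{c_j}m_j^{-s}\le L\quad(j=1,2),\tag{9}$$
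$$\Phi:=d^{1/2-s}\prod_{j=1}^h(m_j/m_{j-1})^{c_j-s}\le L.\tag{10}$$

First suppose that we are in case (iii) and $L<L(1)$. Then $c_1>c_2$ and $\Delta>0$, which forces $c_1<1/2$. So $S$ is strictly decreasing, $J$ is strictly increasing, and $S(d)=J(d)=L$ at the minimizing $d$. Take $m_j=u_j$. By (8), all requirements hold, and also $m_j\le n_jd$.

In every other situation, take the least $d\ge1$ satisfying the first part of (9). Then, for $j=1,\dots,h$ in turn, take the least $m_j\ge m_{j-1}$ satisfying the second part. These numbers are at most $m$, because $L\ge n_j^{c_j}m^{-s}$. With $x_j=(n_j^{c_j}/L)^r$, the number $\Phi$ is one of
$$d^{1/2-s},\qquad x_j^{c_j-s}\ \ (j\le h),\qquad d^{1/2-c_1}x_1^{c_1-s}\ \ (h=1,\ d>1),\qquad x_1^{c_1-c_2}x_2^{c_2-s}\ \ (h=2).$$
The first two are at most $L$ because $L\ge F_1,F_2$. The third is at most $L$ because $L\ge Z$, and the fourth because $L\ge J(1)$. This proves (10).

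If now $n_jd<m_j$, enlarge $n_j$ to $\lceil m_j/d\rceil$. Since $d\ge1$, we have $m_j^{c_j-s}\le\Phi$, so (9) persists up to a factor $2$.

Apply Corollary 7 in Case B with $(\rho_1,\rho_2,\rho_3)=(d/m_1,m_1/m_2,m_2/m)$. By (9) and (10), $T\lesssim\sqrt d\,L$. Averaging over sub-boxes of the original size, we obtain $G$ with
$$\|G\|\lesssim\sqrt d\,L,\qquad|G|_2^2\gtrsim dn_1n_2 .$$
Thus $H\gtrsim\sqrt{n_1n_2}/L$.

If $p_2=1<p_1$, omit the second factor, use the probabilities $(d/m_1,m_1/m)$, and tensor the result with the all-ones vector. If $p_1=p_2=1$, then $L=1$, and the array $1_{\{i_3=1\}}$ suffices.

### The upper bound for $H$

The *mass* of a nonnegative array $B$, or of a set of its entries, is the sum of those entries divided by $n_1n_2$. For $j=1,2$, let $\bar B_j$ be the average of $B$ along the line in direction $j$ through a given entry.

**Lemma 8.** Let $0\le B_I\le A_I^2$ and $\nu=\|A\|$. Let $j\in\{1,2\}$ with $c_j>0$, and let $d,u>0$.

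(a) The mass of $\{B>1/d\}$ is at most $\big(\nu d^{1/2-c_j}(m/n_j)^{c_j}\big)^{1/c_j}$.

(b) The mass of $\{\bar B_j>1/u\}$ is at most $(\nu u^sn_j^{-c_j})^{1/(1/2-s)}$.

(c) Suppose $c_j>s$ and all nonzero entries of $B$ are at least $1/d$. Then the mass of $\{\bar B_j>1/u\}$ is at most $(\nu u^sd^{1/2-c_j}n_j^{-c_j})^{1/(c_j-s)}$. If $B$ has mass $1$, then $\nu\ge d^{c_j-1/2}n_j^{c_j}\min(m,n_jd)^{-s}$.

(d) Let $1\le u_1/d\le n_1$ and $1\le u_2/u_1\le n_2$. Suppose $B$ has mass at least $1/2$, with $B\le2/d$ and $\bar B_1\le1/u_1$. Suppose also that $u_2=u_1$ or $\bar B_2\le1/u_2$. Then
$$\nu\gtrsim d^{1/2-c_1}u_1^{c_1-c_2}u_2^{c_2-s}.$$

*Proof.* Every line of $A$ in direction $j$ has $\ell_{p_j'}$ norm at most $\nu$. Summing over the $n_{3-j}m$ lines gives (a).

Next fix $i_{3-j}$ and a set $U\subseteq[m]$, and test on random signs supported on $U$. Since $p_j'\ge2$,
$$\nu|U|^s\ge\Big(\sum_{i_j}\Big(\sum_{l\in U}B_{i_1i_2l}\Big)^{p_j'/2}\Big)^{c_j}.$$
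Put $y=\sum_{l\in U}\bar B_j$. The right side is at least $n_j^{c_j}y^{1/2}$. Under the hypothesis of (c), it is also at least $d^{c_j-1/2}(n_jy)^{c_j}$. For $U=\{l:\bar B_j>1/u\}$ we have $|U|\le uy$. Solving for $y$ and averaging over $i_{3-j}$ gives (b) and the first part of (c).

For the second part of (c), take $U=\{l:\bar B_j>0\}$ and choose $i_{3-j}$ with $y\ge1$. Then $|U|\le y\min(m,n_jd)$, and the claim follows.

For (d), let $\Omega$ be the product of independent uniformly random subsets of $[n_1]$ and $[n_2]$, of sizes $t_1=\lfloor u_1/d\rfloor$ and $t_2=\lfloor u_2/u_1\rfloor$. Put $V_l=\sum_{I\in\Omega}B_{I,l}$. For every pair $I$,
$$\mathbb E[V_l\mid I\in\Omega]\le\frac2d+\frac{t_1}{u_1}+\frac{t_2}{u_2}+\frac{t_1t_2}{u_2}\le\frac5d .$$
The last two terms account for pairs with a different second index, and do not arise if $t_2=1$. By Jensen's inequality,
$$\sum_l\mathbb EV_l^{r'/2}=\frac{t_1t_2}{n_1n_2}\sum_{B_{I,l}>0}B_{I,l}\,\mathbb E\big[V_l^{r'/2-1}\mid I\in\Omega\big]\ge\frac{t_1t_2}2\Big(\frac5d\Big)^{r'/2-1}.$$
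Testing on random signs on the two subsets shows that the left side is at most $(2\nu t_1^{1/p_1}t_2^{1/p_2})^{r'}$. Hence $\nu\gtrsim d^{1/2-s}t_1^{c_1-s}t_2^{c_2-s}$, which is (d). ∎

Now normalize $|A|_2^2=n_1n_2$. We must show $\nu=\|A\|\gtrsim L$.

**The terms $F_j$.** Deleting the other two factors by Lemma 5(a) gives $\nu\ge n_j^{c_j}m^{-s}$. Keeping only the third factor gives $\nu\ge1$. Deleting factor $3-j$ and using Lemma 5(b) with $(b_j,b_3)=(\frac12-s,s)$ gives $\nu\gtrsim n_j^{c_j-s}$.

For $0<c_j\le s$, the lines in directions $3$ and $j$ give
$$\sum|A_I|^{r'}\le n_1n_2\,\nu^{r'},\qquad\sum|A_I|^{p_j'}\le n_1n_2\,(m/n_j)\,\nu^{p_j'}.$$
By Hölder, $1\le\nu(m/n_j)^{c_j(1/2-s)/(1-s-c_j)}$. Thus $\nu\gtrsim\max(F_1,F_2)$ in all cases. This settles (i).

**Case (ii).** We may assume $Z>\max(F_1,F_2)$ and $\nu\le Z/2$. Put
$$d=\big((n_2/m)^{c_2}/Z\big)^{1/(1/2-c_2)},\qquad u=(n_1^{c_1}/Z)^r,$$
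so that $Z=d^{1/2-c_1}u^{c_1-s}$. From $Z>n_1^{c_1-s}$ we get $u<n_1$, and then $d>1$ and $c_2>0$. From $Z>F_2$ we get $d^{1/2-s}<Z$, so $d<u$.

Delete from $B=(A_I^2)$ the entries where $B>1/d$ or $\bar B_1>1/u$. By Lemma 8(a) and (b), each of these sets has mass at most $1/4$. Lemma 8(d) with $u_1=u_2=u$ gives $\nu\gtrsim Z$.

**Case (iii).** We may assume $L>S(1)$, so $c_1>c_2$.

*Claim.* Suppose $0\le B_I\le (A'_I)^2$ and $B$ has mass $1$. Suppose either that $d=1$ and $B\le2$, or that $d\le1$ and all nonzero entries of $B$ lie in $[1/d,2/d]$. Then $\|A'\|\gtrsim L(d)$.

Indeed, $\|A'\|\gtrsim S(d)$, by the bound for the $F_j$ in the first alternative and by Lemma 8(c) in the second. So assume $J(d)>S(d)$ and $\|A'\|\le J(d)/2$, and take $u_j$ as in (8). By Lemma 8(b) or (c), each set $\{\bar B_j>1/u_j\}$ has mass at most $1/4$. Delete both sets and apply Lemma 8(d). This proves the claim.

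If the entries with $A_I^2<1$ have mass at least $1/2$, rescale them to mass $1$. The claim gives $\nu\gtrsim L(1)\ge L$.

Otherwise let $y_i$, for $i\ge0$, be the mass of $\{2^i\le A_I^2<2^{i+1}\}$, so that $\sum y_i\ge1/2$. Rescaling each nonempty level to mass $1$ gives
$$\nu\gtrsim\sqrt{y_i}\;L(2^{-i}y_i).\tag{11}$$
There are $O(\log(2n_1n_2))$ nonempty levels. Hence $\nu\gtrsim L/\sqrt{\log(2n_1n_2)}$, as asserted for $\Delta=0$.

If $\Delta\ne0$, there are $d_*\in(0,1]$ and a constant $\eta\in(0,\frac12]$, the latter depending only on the exponents, such that
$$L(d)\ge L\max(d/d_*,d_*/d)^\eta\qquad(0<d\le1).$$
For $\Delta<0$, this holds with $d_*=1$, because $L=J(1)$. For $\Delta>0$, we have $c_1<1/2$. Then $\log L(d)$ is a convex piecewise linear function of $\log d$, whose possible slopes $c_j-\frac12$, $c_j-s-\frac12$ and $\Delta/c_1$ are all nonzero. Take $d_*$ to be its minimizer.

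Since $y_i\le1$, inequality (11) now yields
$$y_i\le y_i^{1/2+\eta}\lesssim\frac\nu L\,\max\big(2^id_*,(2^id_*)^{-1}\big)^{-\eta}.$$
Summing over $i$ gives $1\lesssim\nu/L$. This completes the proof of Theorem 2. ∎

## References

[A] T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, *Proc. Amer. Math. Soc.* 6 (1955), 170–176.

[DM] A. Defant, C. Michels, Norms of tensor product identities, *Note Mat.* 25 (2005/06), 129–166.

[DP] A. Defant, C. Prengel, Volume estimates in spaces of homogeneous polynomials, *Math. Z.* 261 (2009), 909–932.

[FKS] J. Friedman, J. Kahn, E. Szemerédi, On the second eigenvalue of random regular graphs, *Proc. 21st ACM STOC* (1989), 587–598.

[G] E. D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, *Math. USSR-Sb.* 64 (1989), 85–96.

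[GPSTW] O. Giladi, J. Prochno, C. Schütt, N. Tomczak-Jaegermann, E. Werner, On the geometry of projective tensor products, *J. Funct. Anal.* 273 (2017), 471–495; arXiv:1608.08436.

[LP] K. Lucca, L. Pesenti, Norm bounds for sparse random tensors and spectral gap of random hypergraphs, arXiv:2607.07308 (2026).

[P] J. Prochno, Cyclic group tensors and the volume ratio of projective tensor products, arXiv:2610.29524 (2026).

[PP] T. Praciano-Pereira, On bounded multilinear forms on a class of $l^p$ spaces, *J. Math. Anal. Appl.* 81 (1981), 561–568.

[R] T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, *Far East J. Theor. Stat.* 48 (2014), 139–145.

[S] C. Schütt, On the volume of unit balls in Banach spaces, *Compositio Math.* 47 (1982), 393–407.

[ST] S. Szarek, N. Tomczak-Jaegermann, On nearly Euclidean decomposition for some classes of Banach spaces, *Compositio Math.* 40 (1980), 367–385.

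[ZZ] Z. Zhou, Y. Zhu, Sharp spectral norm concentration and regularization of sparse random tensors, arXiv:2609.20520 (2026).
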